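\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FL}{\mathcal{F}L^1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Banach frames for $\alpha$-modulation spaces: a short proof]
{A short proof of the Banach frame theorem\\ for $\alpha$-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
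Fornasier proved that sufficiently dense translates of the modulated and dilated copies of one well-localized window form a Banach frame and an atomic decomposition for the $\alpha$-modulation spaces on the line. We give a short proof. The window is written as a convolution with the one-sided exponential. This reduces the discretization error to that of a Riemann sum for $\int_0^\infty e^{-2t}\,dt$, and one Neumann series then yields the $L^2$-frame property, the Banach frame and the atomic decomposition together. The proof needs less decay of the window than the original one, covers the mixed-norm spaces, and produces the canonical frame expansions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{frame} \cite{DS} gives stable expansions in a Hilbert space. To read off the smoothness of a function from its coefficients, one needs the same expansions to be stable in other norms, which leads to \emph{Banach frames} and \emph{atomic decompositions} \cite{gro}. Gabor systems serve this purpose for modulation spaces, and wavelets for Besov spaces. Between these two scales lie Gr\"obner's \emph{$\alpha$-modulation spaces} \cite{G}. The systems adapted to them involve all three of the operators
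$$
T_xf(t)=f(t-x),\qquad M_\omega f(t)=e^{2\pi\ii\omega t}f(t),\qquad D_bf(t)=b^{-1/2}f(t/b),
$$
and the atoms at frequency $\omega$ have bandwidth about $(1+|\omega|)^\alpha$.

Fornasier \cite[Theorem 3.4]{Fo} considered such systems for a window $g$ with polynomial decay in time and frequency and with $\hat g\neq0$ on $[-1,1]$. He showed that, for every sufficiently small translation step $a$, the system is a self-localized frame for $L^2(\bR)$, and an atomic decomposition and a Banach frame for the $\alpha$-modulation spaces. His proof takes the $L^2$ statement from \cite{FF}. It then builds dual pairs of frames from band-limited approximations of $g$, estimates their cross-Gramians and that of the remainder, and applies two perturbation theorems of Christensen and Heil \cite{CH}.

Several other approaches have appeared since. Borup and Nielsen \cite{BN,BN2} constructed band-limited frames. Nielsen and Rasmussen \cite{NR} perturbed such frames into compactly supported ones by means of an algebra of almost diagonal matrices; see also \cite{N}. Generalized coorbit theory was applied in \cite{DFRST,SBDB}. Closest to the present paper are two works on general decomposition spaces. Voigtlaender \cite{V} first establishes a semi-discrete characterization, with continuous translations, and then discretizes it by oscillation estimates. Romero, van Velthoven and Voigtlaender \cite{RVV} simplify this theory by inverting the frame operator. Following Daubechies and Walnut \cite{D,W}, they expand it in the Fourier domain and estimate all the off-diagonal terms against the diagonal Fourier multiplier. The criteria in these two works assume that $\hat g$ is smooth and impose decay on its derivatives, whereas a window of \cite{Fo} need not have $\hat g\in C^2$.

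In this paper we prove Fornasier's theorem by separating the translation lattice from everything else. Let $\kappa(x)=e^{-x}\chi_{[0,\infty)}(x)$. Then $g=(g+g')*\kappa$, and accordingly the frame operator factors as
$$
S=B\,(E_aE_a^*)\,A .
$$
Here $A$ and $B$ are the semi-discrete analysis and synthesis operators of $g+g'$, which do not depend on $a$. The middle factor is the frame operator of the translates $T_{ak}\kappa$ on $L^p(\bR)$, which depends neither on $g$ nor on $\alpha$. Its kernel is a geometric series, and one sees at once that $aE_aE_a^*$ is within $2a$ of a convolution operator. So $aS$ is within $O(a)$ of an invertible Fourier multiplier, and the three frame properties follow.

No band-limited approximation, auxiliary frame, sampling theorem, oscillation estimate or Walnut expansion is needed. The Gramian plays no part in the argument; we estimate it only because its decay is one of the assertions of the theorem. Apart from textbook analysis, we quote only the basic properties of the spaces themselves.

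The semi-discrete operators and their treatment by Schur's test follow \cite{V}, and the plan of comparing $S$ with a multiplier is that of \cite{D,W,RVV}. Splitting a factor off the window is also a known device, used for auxiliary estimates in \cite{V,RVV}, and the one-sided exponential is familiar in Gabor analysis as a window that allows explicit computations \cite{J}. What appears to be new is the use of this factor to carry out the whole discretization.

Section 2 fixes the terminology and treats the exponential. Section 3 introduces the spaces, proves the estimates that involve $g$, and ends with the main result, Theorem \ref{main}, and some remarks.

\subsection{Notations}
We write $\br{x}=1+|x|$, so that $\br{x}\le\br{x-y}\br{y}$, and $\hat f(\xi)=\cF f(\xi)=\int f(x)e^{-2\pi\ii x\xi}dx$. The Banach algebra $\FL$ has the norm $\|\phi\|_{\FL}=\|\cF^{-1}\phi\|_1$, which is invariant under complex conjugation and under affine changes of variable. For $\phi\in\FL$ the operator $\phi(D)F=\cF^{-1}\phi*F$ has norm at most $\|\phi\|_{\FL}$ on every $L^p=L^p(\bR)$. For a Banach space $Z$ and a weight $m$ on $\bZ$, the space $\ell^q_m(Z)$ has the norm $\|(m_j\|z_j\|_Z)_j\|_{\ell^q}$. Throughout, $1\le p,q\le\infty$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $a$, $p$, $q$ or on the running indices.

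\section{Frames in Banach spaces and a model system}

\subsection{Banach frames and atomic decompositions}
A countable family $\{g_n\}$ in $L^2$ is a \emph{frame} if $\sum_n|\langle f,g_n\rangle|^2$ is bounded above and below by positive multiples of $\|f\|_2^2$. It is \emph{self-localized} with respect to a class of matrices if its Gramian $(\langle g_n,g_{n'}\rangle)$ belongs to that class.

\begin{definition}\label{defframe}
Let $Z$ be a Banach space and $Z_d$ a Banach space of sequences.
\begin{itemize}
\item[(a)] A family $\{g_n\}\subset Z'$ is a \emph{Banach frame} for $Z$ if the map $f\mapsto(\langle f,g_n\rangle)_n$ is bounded from $Z$ to $Z_d$ and has a bounded left inverse $Z_d\to Z$.
\item[(b)] A family $\{g_n\}\subset Z$ is an \emph{atomic decomposition} for $Z$ if there are $\tilde g_n\in Z'$ such that $\|(\langle f,\tilde g_n\rangle)_n\|_{Z_d}$ is an equivalent norm on $Z$ and $f=\sum_n\langle f,\tilde g_n\rangle g_n$ unconditionally for every $f\in Z$.
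\end{itemize}
\end{definition}

In (a) the equivalence of norms is automatic. Spaces with an infinite exponent are not separable, so for them the expansion in (b) has to be understood in a weak sense. This is made precise in Theorem \ref{main}.

\subsection{Translates of the one-sided exponential}
Let $\kappa(x)=e^{-x}\chi_{[0,\infty)}(x)$, so that $\hat\kappa(\omega)=(1+2\pi\ii\omega)^{-1}$. For $a>0$ put
$$
E_ac=\sum_{k\in\bZ}c_kT_{ak}\kappa,\qquad
E_a^*F=(\langle F,T_{ak}\kappa\rangle)_{k\in\bZ},\qquad
KF=|\hat\kappa|^2(D)F=\tfrac12e^{-|\cdot|}*F .
$$
The next lemma is the only discretization estimate of the paper.

\begin{lemma}\label{exp}
The operators $E_a:\ell^p\to L^p$ and $E_a^*:L^p\to\ell^p$ are bounded, and
$$
\|aE_aE_a^*-K\|_{L^p\to L^p}\le 2a .
$$
\end{lemma}

\begin{proof}
Boundedness follows from Schur's test, since $\int\kappa=1$ and $\sum_kT_{ak}\kappa\le(1-e^{-a})^{-1}$. The kernel of $aE_aE_a^*$ is
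$$
a\sum_{ak\le\min\{x,y\}}e^{-(x+y-2ak)}=e^{-|x-y|}\cdot a\sum_{n\ge0}e^{-2(\theta+an)},
$$
where $\theta\in[0,a)$ is the remainder of $\min\{x,y\}$ modulo $a$. Both $a\sum_{n\ge0}e^{-2(\theta+an)}$ and $\int_0^\infty e^{-2t}dt=\frac12$ lie between $a\sum_{n\ge1}e^{-2an}$ and $a\sum_{n\ge0}e^{-2an}$, and these two sums differ by $a$. Hence the kernel of $aE_aE_a^*-K$ is at most $ae^{-|x-y|}$ in modulus, and Young's inequality applies.
\end{proof}

\section{$\alpha$-modulation spaces}

\subsection{Coverings and spaces}\label{spaces}
Fix $\alpha\in[0,1)$ and put $\beta=\alpha/(1-\alpha)$. We write $\xi_j=p_\alpha(j)$ and $r_j=s_\alpha(j)$, $j\in\bZ$, for the position and size functions of an $\alpha$-covering in the sense of \cite{Fo}. Thus $\bR$ is covered by intervals $I_j\subset[\xi_j-r_j,\xi_j+r_j]$, and $r_j\asymp\br{\xi_j}^\alpha$. Of the conditions (ps0)--(ps3) imposed in \cite{Fo} we assume only the following consequences of (ps1) and (ps2):
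\begin{equation}\label{ps}
r_i\le r_j\quad\text{for }|i|\le|j|,\qquad\qquad \xi_j/r_j=(1-\alpha)j+O(1).
\end{equation}
Since $1\le\br{\xi_j}^{1-\alpha}\asymp\br{\xi_j}/r_j=(1-\alpha)|j|+O(1)$, we have
\begin{equation}\label{growth}
\br{\xi_j}\asymp\br{j}^{1/(1-\alpha)},\qquad r_j\asymp\br{j}^\beta,\qquad r_i/r_j\lesssim\br{i-j}^\beta .
\end{equation}

Let $\omega_j(\xi)=(\xi-\xi_j)/r_j$ and $J_j=\{|\omega_j|\le3\}$. Fix a smooth partition of unity $\sum_j\psi_j=1$ with $\|\psi_j\|_{\FL}\lesssim1$ and $\operatorname{supp}\psi_j\subset\{|\omega_j|\le2\}$, and put $\cP_jf=\cF^{-1}(\psi_j\hat f)$. This includes the partitions subordinate to $\{I_j\}$ used in \cite{Fo}. Fix also a real $\eta\in C_c^\infty((-3,3))$ with $\eta=1$ on $[-2,2]$, and put $\eta_j=\eta\circ\omega_j$. Then $\eta_j\psi_j=\psi_j$.

\begin{definition}[Gr\"obner \cite{G}]
For $t\in\bR$, the space $M^{t,\alpha}_{p,q}$ consists of the $f\in\cS'(\bR)$ for which the norm $\|(\br{\xi_j}^t\|\cP_jf\|_p)_j\|_{\ell^q}$ is finite.
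\end{definition}

We use the following standard facts \cite{G,FG}, \cite[Section 2]{HW}: $M^{t,\alpha}_{p,q}$ is a Banach space, it is continuously embedded in $\cS'$, it does not depend on the covering or the partition, and $M^{0,\alpha}_{2,2}=L^2$. The embedding gives a convergence criterion.
\begin{itemize}
\item[($*$)] If all finite sums $\sum\epsilon_nf_n$ with $|\epsilon_n|=1$ lie in a bounded subset of $M^{t,\alpha}_{p,q}$, then $\sum_nf_n$ converges unconditionally in $\cS'$.
\end{itemize}
Indeed, a suitable choice of the $\epsilon_n$ bounds $\sum_n|\langle f_n,\varphi\rangle|$ by a fixed Schwartz seminorm of $\varphi$.

From now on we fix $s\in\bR$ and set
$$
w_j=\br{\xi_j}^{s+\alpha(1/p-1/2)},\qquad m_j=(1+(1-\alpha)|j|)^{\frac{s}{1-\alpha}},
$$
$$
M=M^{s+\alpha(1/p-1/2),\alpha}_{p,q},\qquad X=\ell^q_m(L^p),\qquad \ell^{p,q}_m=\ell^q_m(\ell^p).
$$
The unitary operators $U_j=M_{\xi_j}D_{1/r_j}$ satisfy $\cF U_jF=r_j^{-1/2}\hat F\circ\omega_j$ and $\|U_jF\|_p=r_j^{1/2-1/p}\|F\|_p$. Hence \eqref{growth} gives
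\begin{equation}\label{weights}
w_j\|U_jF\|_p\asymp m_j\|F\|_p,\qquad w_i\lesssim\br{i-j}^\tau w_j,\qquad\text{where }\ \tau=\frac{|s|+\alpha/2}{1-\alpha}.
\end{equation}

\subsection{The frame theorem}
We study the system
$$
\cG=\{g_{j,k}\}_{j,k\in\bZ},\qquad g_{j,k}=M_{\xi_j}D_{1/r_j}T_{ak}g=U_jT_{ak}g,
$$
for $0<a\le1$ and a continuous window $g$ such that
\begin{equation}\label{decay}
|g(x)|\lesssim\br{x}^{-\gamma_t},\qquad|\hat g(\omega)|\lesssim\br{\omega}^{-\gamma_f},\qquad\gamma_t>2,\quad\gamma_f>4+2\tau .
\end{equation}
We begin with a property of the covering and a local form of the classical Carlson--Beurling inequality. Put $\rho_{ij}=\max\{1,r_i/r_j\}$.

\begin{lemma}\label{geo}
\begin{itemize}
\item[(a)] On $J_i$ one has $\br{\omega_j}\gtrsim\rho_{ij}\br{i-j}$. In particular, $J_i$ meets $J_j$ only if $|i-j|\lesssim1$.
\item[(b)] For $\phi\in C^1(J_i)$ one has $\|\eta_i\phi\|_{\FL}^2\lesssim\sup_{J_i}|\phi|\cdot\sup_{J_i}(|\phi|+r_i|\phi'|)$.
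\end{itemize}
\end{lemma}

\begin{proof}
(a) If $|i|\le|j|$, then $\theta=r_i/r_j\in(0,1]$, and by \eqref{ps}
$$
(\xi_j-\xi_i)/r_j=(1-\alpha)(j-\theta i)+O(1).
$$
Moreover $|j-\theta i|\ge|j-i|/2$, whether or not $i$ and $j$ have the same sign. Exchanging $i$ and $j$ if necessary, we get for all $i,j$ and all $\xi\in J_i$
$$
|\xi-\xi_j|\ge|\xi_i-\xi_j|-3r_i\ge\Big(\frac{1-\alpha}{2}|i-j|-O(1)\Big)\max\{r_i,r_j\}.
$$
This proves the claim for large $|i-j|$. For bounded $|i-j|$ it is trivial, because $\rho_{ij}$ is then bounded by \eqref{growth}.

(b) The Cauchy--Schwarz inequality on $|x|\le T$ and on $|x|>T$ gives $\|h\|_1\lesssim T^{1/2}\|h\|_2+T^{-1/2}\|xh\|_2$. Optimizing in $T$ and using Plancherel's theorem, we get $\|h\|_1^2\lesssim\|\hat h\|_2\|\hat h'\|_2$. Take $\hat h=\eta_i\phi$, and note that $|J_i|=6r_i$ and $|\eta_i'|\lesssim1/r_i$.
\end{proof}

We apply this to the Fourier transform $v$ of $g+g'$ and to the Calder\'on sum $G$:
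$$
v(\omega)=(1+2\pi\ii\omega)\,\hat g(\omega),\qquad G=\sum_{j\in\bZ}|\hat g\circ\omega_j|^2 .
$$

\begin{lemma}\label{symbols}
Assume \eqref{decay}.
\begin{itemize}
\item[(a)] $\|\eta_i\cdot(v\circ\omega_j)\|_{\FL}\lesssim\br{i-j}^{1-\gamma_f/2}$.
\item[(b)] For each $i$, the series $\sum_j\eta_i|\hat g\circ\omega_j|^2$ converges to $\eta_iG$ in $\FL$. If $\inf G>0$, then $\|\eta_i/G\|_{\FL}\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\gamma_t>2$, the function $\hat g$ is $C^1$ with bounded derivative. Let $\rho=\rho_{ij}$ and $R=\min_{J_i}\br{\omega_j}$. By Lemma \ref{geo}(a), $R\gtrsim\rho\br{i-j}$. As $\omega_j$ varies by at most $6\rho$ on $J_i$, we have $\br{\omega_j}\asymp R$ there.

(a) We have $|v(\omega)|\lesssim\br{\omega}^{1-\gamma_f}$ and $|v'(\omega)|\lesssim\br{\omega}$. By Lemma \ref{geo}(b),
$$
\|\eta_i\cdot(v\circ\omega_j)\|_{\FL}^2\lesssim R^{1-\gamma_f}\cdot\rho R\lesssim\rho^{3-\gamma_f}\br{i-j}^{2-\gamma_f}\le\br{i-j}^{2-\gamma_f}.
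$$

(b) On $J_i$ the function $\phi=|\hat g\circ\omega_j|^2$ satisfies $|\phi|+r_i|\phi'|\lesssim\rho R^{-\gamma_f}\lesssim\br{i-j}^{-\gamma_f}$. So the series for $G$ converges in $C^1(J_i)$, and $r_i|G'|\lesssim1$ on $J_i$. Apply Lemma \ref{geo}(b) to the tails of the series and to $1/G$.
\end{proof}

The next lemma is the localization statement of \cite{Fo}. As there, it comes from the geometric mean of a time estimate and a frequency estimate. Nothing else in the paper depends on it.

\begin{lemma}\label{gram}
Assume \eqref{decay}. For all $i,j,h,k\in\bZ$,
\begin{equation}\label{loc}
|\langle g_{j,k},g_{i,h}\rangle|\lesssim a^{-\gamma_t/2}\br{i-j}^{-(\gamma_f-\beta\gamma_t)/2}
\Big(1+\max\{r_i,r_j\}\Big|\frac{k}{r_j}-\frac{h}{r_i}\Big|\Big)^{-\gamma_t/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma>1$ and $0<\lambda\le\mu$ one has the standard inequality (cf.\ \cite{FJ})
\begin{equation}\label{bumps}
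\int_\bR\br{\lambda(x-y)}^{-\gamma}\br{\mu x}^{-\gamma}dx\lesssim\mu^{-1}\br{\lambda y}^{-\gamma}.
\end{equation}
This is clear if $\lambda|y|\le1$. Otherwise, on $|x|\le|y|/2$ the first factor is $\lesssim\br{\lambda y}^{-\gamma}$, and on $|x|>|y|/2$ the second is $\lesssim(\mu|y|)^{-\gamma}\lesssim(\lambda/\mu)\br{\lambda y}^{-\gamma}$. Integrating the remaining factor gives \eqref{bumps}.

By symmetry we may assume $r_i\le r_j$. Put $d=k/r_j-h/r_i$. We have $|g_{j,k}(x)|\lesssim r_j^{1/2}\br{r_jx-ak}^{-\gamma_t}$ and $|\cF g_{j,k}|\lesssim r_j^{-1/2}\br{\omega_j}^{-\gamma_f}$. Apply \eqref{bumps} in time with $(\lambda,\mu)=(r_i,r_j)$ and in frequency with $(\lambda,\mu)=(1/r_j,1/r_i)$. With \eqref{growth} and Lemma \ref{geo}(a) this gives
\begin{align*}
|\langle g_{j,k},g_{i,h}\rangle|&\lesssim\br{ar_id}^{-\gamma_t}\lesssim a^{-\gamma_t}\br{i-j}^{\beta\gamma_t}\br{r_jd}^{-\gamma_t},\\
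|\langle g_{j,k},g_{i,h}\rangle|&\lesssim\br{\omega_j(\xi_i)}^{-\gamma_f}\lesssim\br{i-j}^{-\gamma_f}.
\end{align*}
The geometric mean of the two bounds is \eqref{loc}.
\end{proof}

Lemma \ref{symbols} provides two families of multipliers of the following kind.

\begin{definition}
A family of functions $(\phi_j)_{j\in\bZ}$ is \emph{adapted} if $\|\eta_i\phi_j\|_{\FL}\lesssim\br{i-j}^{-N}$ for some $N>1+\tau$.
\end{definition}

For such a family, $\phi_j=\sum_i\psi_i\eta_i\phi_j$ belongs to $\FL$.

\begin{prop}\label{bounded}
Let $(\phi_j)$ be adapted. Then the formulas
$$
(Af)_j=U_j^{-1}\sum_{i\in\bZ}\overline{\phi_j}(D)\cP_if,\qquad BF=\sum_{j\in\bZ}\phi_j(D)U_jF_j
$$
define operators $A:M\to X$ and $B:X\to M$ of norm $\lesssim1$. The first series converges absolutely in $L^p$, and the second unconditionally in $\cS'$.
\end{prop}

\begin{proof}
Since $\psi_i=\eta_i\psi_i$, we have
$$
\|\overline{\phi_j}(D)\cP_if\|_p\lesssim\br{i-j}^{-N}\|\cP_if\|_p,\qquad
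\|\cP_i\phi_j(D)U_jF_j\|_p\lesssim\br{i-j}^{-N}\|U_jF_j\|_p .
$$
By \eqref{weights} and $N-\tau>1$, convolution with $\br{\cdot}^{-N}$ is bounded on $\ell^q_w(\bZ)$. Summing the first inequality over $i$ and using \eqref{weights} gives the assertions on $A$. Summing the second over $j$ gives the bound for $B$ on finitely supported $F$. By ($*$), the series $BF$ therefore converges in $\cS'$ for every $F\in X$. We may then apply $\cP_i$ term by term, and the same bound follows.
\end{proof}

As $g$ need not be a Schwartz function, the coefficients of $f\in M$ are defined by
\begin{equation}\label{pairing}
\langle f,g_{j,k}\rangle=\sum_{i\in\bZ}\int_\bR\cP_if(x)\,\overline{g_{j,k}(x)}\,dx .
\end{equation}
The proof below shows that this series converges absolutely. For $f\in L^2$ it is the inner product, because $\sum_i\cP_if=f$ in $L^2$.

\begin{tm}\label{main}
Let $\alpha\in[0,1)$ and $s\in\bR$, and let the $\alpha$-covering satisfy \eqref{ps}. Suppose that $g$ satisfies \eqref{decay} and that $\inf G>0$; the latter holds if $\hat g\ne0$ on $[-1,1]$. Then there is $a_0\in(0,1]$ such that, for all $0<a\le a_0$ and all $p,q\in[1,\infty]$, the frame operator $Sf=\sum_{j,k}\langle f,g_{j,k}\rangle g_{j,k}$ is bounded and invertible on $M=M^{s+\alpha(1/p-1/2),\alpha}_{p,q}$, and $\cG$
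\begin{itemize}
\item[(a)] is a frame for $L^2(\bR)$, self-localized in the sense of \eqref{loc};
\item[(b)] is an atomic decomposition for $M$, with sequence space $\ell^{p,q}_m$;
\item[(c)] is a Banach frame for $M$, with the same sequence space.
\end{itemize}
The expansions converge unconditionally in $M$ if $p,q<\infty$. In all cases they converge unconditionally in $\cS'$, with partial sums bounded in $M$.
\end{tm}

\begin{proof}
Every $\xi$ lies in some $I_j$, where $|\omega_j|\le1$. Hence $G\ge\min_{[-1,1]}|\hat g|^2$, which justifies the comment on $\inf G$.

\medskip\noindent
Step 1. (Factorization)
The family $\phi_j=v\circ\omega_j$ is adapted, by Lemma \ref{symbols}(a) and because $\gamma_f/2-1>1+\tau$. Let $A$ and $B$ be its operators from Proposition \ref{bounded}. We let $E_a$, $E_a^*$ and $K$ act on $\ell^{p,q}_m$ and on $X$ for each $j$ separately. Since $\hat g=v\hat\kappa$, we have
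\begin{equation}\label{atoms}
g_{j,k}=\phi_j(D)U_jT_{ak}\kappa .
\end{equation}
By Fubini's theorem, the $i$th term of \eqref{pairing} equals $\langle U_j^{-1}\overline{\phi_j}(D)\cP_if,T_{ak}\kappa\rangle$. So \eqref{pairing} converges absolutely, and the analysis operator $\cC f=(\langle f,g_{j,k}\rangle)_{j,k}$ is the bounded operator
$$
\cC=E_a^*A:M\to\ell^{p,q}_m .
$$
By \eqref{atoms}, the bounded operator
$$
\cD=BE_a:\ell^{p,q}_m\to M
$$
satisfies $\cD c=\sum_{j,k}c_{j,k}g_{j,k}$ for finitely supported $c$. In particular $g_{j,k}\in M$. For general $c$ the partial sums of this series are thus bounded in $M$, and by ($*$) it converges unconditionally in $\cS'$. Summing first over $k$, by dominated convergence, and then over $j$ shows that its sum is $\cD c$. If $p,q<\infty$, it converges unconditionally in $M$, because the unit vectors form an unconditional basis of $\ell^{p,q}_m$. Thus $S=\cD\cC=BE_aE_a^*A$. With $Q=BKA$, Lemma \ref{exp} gives
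\begin{equation}\label{key}
\|aS-Q\|_{M\to M}\le2a\,\|A\|\,\|B\|\lesssim a .
\end{equation}

\medskip\noindent
Step 2. (Inversion of $Q$)
We check that $Q$ is the Fourier multiplier with symbol $G$. We have $U_jKU_j^{-1}=|\hat\kappa\circ\omega_j|^2(D)$ and $|v\hat\kappa|^2=|\hat g|^2$. Multipliers commute, and $\sum_l\cP_i\cP_l=\cP_i$ is a finite sum. Hence, by Lemma \ref{symbols}(b),
$$
\cP_iQf=\sum_j|\hat g\circ\omega_j|^2(D)\cP_if=(\eta_iG)(D)\cP_if .
$$
The family $(\eta_j/G)$ is adapted, by Lemma \ref{symbols}(b) and because $\eta_i\eta_j=0$ unless $|i-j|\lesssim1$. Proposition \ref{bounded}, applied with $F_j=U_j^{-1}\cP_jf$, shows that $Hf=\sum_j(\eta_j/G)(D)\cP_jf$ defines an operator of norm $\lesssim1$ on $M$. It satisfies
$$
\cP_iHf=\sum_j(\psi_j\eta_i/G)(D)\cP_if=(\eta_i/G)(D)\cP_if .
$$
Therefore $\cP_iQHf=\cP_iHQf=\eta_i^2(D)\cP_if=\cP_if$ for all $i$, that is, $H=Q^{-1}$.

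\medskip\noindent
Step 3. (Conclusion)
By \eqref{key} there is $a_0\in(0,1]$, independent of $p$ and $q$, such that $\|I-aHS\|\le\frac12$ for $a\le a_0$. Then $S$ is invertible on $M$, and
$$
\cD\,(\cC S^{-1})=I=(S^{-1}\cD)\,\cC .
$$
The first identity gives the expansion and the norm equivalence in (b), with coefficients $\cC S^{-1}f$. The second is (c). Finally, \eqref{decay} remains true when $s$ is replaced by $0$. After decreasing $a_0$, the argument therefore applies also to $M^{0,\alpha}_{2,2}=L^2$, where (c) is the frame inequality. Together with Lemma \ref{gram} this proves (a).
\end{proof}

\begin{rems}
1. The case $p=q$ of Theorem \ref{main} contains \cite[Theorem 3.4]{Fo}. After elimination of the auxiliary exponent $\gamma_f'$, the hypothesis there that $g$ be $(|s|;\alpha)$-localized reads
$$
\gamma_t>2,\qquad\gamma_f>\frac72+\frac{2|s|+\gamma_t}{1-\alpha}.
$$
The last quantity exceeds $4+2\tau=3+\frac{2|s|+1}{1-\alpha}$, so \eqref{decay} holds. The estimate \eqref{loc} is the inequality defining the class $\cA_{\alpha,\frac{1-\alpha}{2}(\gamma_f-\beta\gamma_t),\frac{\gamma_t}{2}}$ of that theorem. For $p=q=\infty$, bounded convergence in $\cS'$ is weak$^*$ convergence, because $M^{t,\alpha}_{\infty,\infty}$ is the dual of $M^{-t,\alpha}_{1,1}$, in which $\cS$ is dense \cite[Section 2]{HW}.

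2. The terms of the series $S^{-1}=a\sum_{n\ge0}(I-aHS)^nH$ are given by the same formulas on $M$ and on $L^2$. For $f\in M\cap L^2$ the coefficients in (b) are therefore the canonical ones, $\langle f,S^{-1}g_{j,k}\rangle$. For smooth $\hat g$, conclusions of this kind are due to \cite{RVV}. That paper and \cite{V} treat general coverings in any dimension, which we have not attempted.

3. It was suggested in \cite{Fo} that the assumption $\hat g\neq0$ on $[-1,1]$ might be removable. Theorem \ref{main} weakens it to $\inf G>0$. For a fixed covering it cannot be dropped altogether. Indeed, take a compact interval $I$ of positive length that contains no $\xi_j$. Then $\delta=\inf_j\min_I|\omega_j|$ is positive by Lemma \ref{geo}(a). If $\hat g$ is supported in $(-\delta,\delta)$, then every $\cF g_{j,k}$ vanishes on $I$, and $\cG$ is incomplete for every $a$.
\end{rems}

\end{document}
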